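\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[Derivations and quasinilpotent elements]{Derivations preserving quasinilpotent elements: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Math. Subj. Class.} 46H05, 46H15, 47B47.}

\begin{abstract}
Alaminos, Bre\v{s}ar, Extremera, \v{S}penko, and Villena proved that if a Banach algebra has the property $\beta$, then each of its derivations that preserves quasinilpotency maps into the radical. We give a short self-contained proof. A computation with an alternating bilinear map replaces the density theorems, and no automatic continuity theorem for noncommutative algebras is needed.
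\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex Banach algebra, not necessarily unital. We write $Q$ for the set of its quasinilpotent elements and $\rad(A)$ for its Jacobson radical. The radical is a closed ideal contained in $Q$, and an element $a$ belongs to it exactly when $aA\subseteq Q$. Derivations are linear, but are not assumed to be continuous.

Singer and Wermer \cite{SW} showed that a continuous derivation $d$ of a commutative Banach algebra maps into the radical. Johnson \cite{J} removed the continuity assumption for semisimple algebras, and Thomas \cite{Th} removed it in general. For noncommutative $A$ the same conclusion holds if $d(A)\subseteq Q$ \cite{TS, MM}, and also if $d(Q)\subseteq Q$ and $d$ is the inner derivation given by an element of $Q$ \cite{KS}. The condition $d(Q)\subseteq Q$ alone is not sufficient. Alaminos, Bre\v{s}ar, Extremera, \v{S}penko, and Villena \cite[Theorem 4.1]{ABESV} proved that it is sufficient for algebras with what they called the property $\beta$. This note gives a simpler proof of their result, which is Theorem \ref{MT} below.

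The proof in \cite{ABESV}, the only earlier one known to us, first passes to a unital semisimple algebra. It then applies the Johnson--Sinclair theorem on automatic continuity \cite{JS} and Sinclair's theorem on the invariance of primitive ideals \cite{S}. In an irreducible representation, $d$ may or may not be implemented by an operator. The first case is treated by Sinclair's version of the Jacobson density theorem for invertible elements, and the second by the density theorem for derivations of Beidar and Bre\v{s}ar \cite{BB}.

We need neither these four theorems nor the distinction between the two cases. From \cite{ABESV} we keep the idea of conjugating a square zero element $q$. The new observation is that
\[
qx\,d(x)\,q\in\rad(A)\qquad (x\in A).
\]
A few lines of algebra then show that an irreducible representation which does not annihilate $q$ must annihilate $d(A)$. The one-dimensional representations are handled by Johnson's theorem on commutative semisimple algebras. That theorem is a special case of Theorem \ref{MT}, so every proof has to account for it, and we prove it as well. Apart from the basic properties of the radical and of characters, we use only the Neumann series, the spectral radius formula, and the closed graph theorem.

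\section{The property $\beta$}

The following notion was introduced in \cite[Definition 2.1]{ABESV}.

\begin{definition}\label{def1}
We say that $A$ has the {\em property $\beta$} if it admits continuous irreducible representations $\pi_i$ on Banach spaces $X_i$, $i\in I$, satisfying two conditions:
\begin{enumerate}
\item[(a)] the intersection of their kernels is $\rad(A)$;
\item[(b)] each $\pi_i$ with $\dim X_i\ge 2$ is nonzero at some $q\in A$ with $q^2=0$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex}
Commutative Banach algebras, $C^*$-algebras, the group algebras $L^1(G)$ of locally compact groups, and the algebra of all bounded operators on a Banach space have the property $\beta$ \cite[Section 2]{ABESV}.
\end{example}

The only feature of an irreducible representation $\pi$ on $X$ that we use is primeness: for $a,b\in A$,
\begin{equation}\label{prime}
\pi(aAb)=\{0\}\ \Longrightarrow\ \pi(a)=0\ \text{ or }\ \pi(b)=0.
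\end{equation}
Indeed, if $\pi(b)\xi\ne0$, then $\pi(a)$ vanishes on $\pi(A)\pi(b)\xi=X$.

\section{Tools}

We need two results. The first is the key to the proof.

\begin{lemma}\label{key}
Let $d$ be a derivation of a Banach algebra $A$ which maps all square zero elements into $Q$. If $q\in A$ and $q^2=0$, then
\begin{enumerate}
\item[(i)] $q\,d(q)\in\rad(A)$;
\item[(ii)] $qx\,d(x)\,q\in\rad(A)$ for every $x\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $x\in A$, put $w=q\,d(q)x$ and $s=d(qxq)=d(q)xq+q\,d(xq)$. Since $(qxq)^2=0$, we have $s\in Q$. Moreover $wq=qs$, and so
\[
w^{n+1}=w^nq\,d(q)x=qs^nd(q)x\qquad(n\ge1).
\]
By the spectral radius formula, $w\in Q$. Thus $q\,d(q)A\subseteq Q$, which proves (i).

(ii) We compute in the unitization of $A$, with $d(\mathbf 1)=0$. For small scalars $t\neq0$, the element $u=\mathbf 1-tx$ is invertible, and $v=uqu^{-1}$ is a square zero element of $A$. The product rule and $q^2=0$ give
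\[
u^{-1}v\,d(v)\,u=qu^{-1}d(u)q+q\,d(q).
\]
Applying (i) to $v$ and to $q$, we see that $\rad(A)$ contains
\[
qu^{-1}d(u)q=-\sum_{n=0}^\infty t^{n+1}qx^nd(x)q.
\]
This power series therefore vanishes near $0$ in the Banach space $A/\rad(A)$, so all its coefficients lie in $\rad(A)$. The coefficient of $t^2$ yields (ii).
\end{proof}

The second result is Johnson's theorem \cite{J}, and its proof is included only for completeness. The ingredients are classical: a gliding hump argument of the kind used in \cite{J, JS}, and the Leibniz formula argument of \cite{K, S}.

\begin{theorem}[Johnson]\label{john}
If $B$ is a commutative Banach algebra whose characters separate points, then every derivation $D$ of $B$ is zero.
\end{theorem}

\begin{proof}
Adjoin an identity of norm one to $B$ and set $D(\mathbf 1)=0$. Fix $a\in B$ with $\|a\|\le 1/2$. We claim that the set
\[
S=\{\chi(a)\,|\,\chi\text{ is a character and }\chi\circ D\text{ is discontinuous}\}
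\]
is finite. Otherwise there are characters $\chi_1,\chi_2,\ldots$ such that each $\chi_n\circ D$ is discontinuous and the numbers $\lambda_n=\chi_n(a)$ are distinct. Put $b_n=\prod_{k<n}(a-\lambda_k)^2$. As $\chi_n(b_n)\ne0$, the functional
\[
x\mapsto\chi_n(D(b_nx))=\chi_n(D(b_n))\chi_n(x)+\chi_n(b_n)\chi_n(D(x))
\]
is unbounded. Hence we can successively choose $x_n$ with $\|x_n\|\le2^{-n}$ so that $s_n=b_1x_1+\dots+b_nx_n$ satisfies $|\chi_n(D(s_n))|\ge n$. Since $\|a-\lambda_k\|\le1$ for all $k$, the sequence $(s_n)$ has a limit $s$, and $s-s_n\in(a-\lambda_n)^2B$. By the product rule, $\chi_n\circ D$ vanishes on $(a-\lambda_n)^2B$. Thus $\|D(s)\|\ge|\chi_n(D(s))|\ge n$ for all $n$, which is absurd.

Now fix a character $\psi$, and let $p$ be the monic polynomial whose zeros are the points of $S\cup\{\psi(a)\}$, all simple. Consider the derivation $\delta=p(a)D$. For each character $\chi$, the functional $\chi\circ\delta=p(\chi(a))\,\chi\circ D$ is continuous, so $\delta$ is continuous by the closed graph theorem. If $\chi(x)=0$, the Leibniz formula gives
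\[
n!\,|\chi(\delta(x))|^n=|\chi(\delta^n(x^n))|\le\|\delta\|^n\|x\|^n\qquad(n\ge1),
\]
whence $\chi(\delta(x))=0$. Since also $\delta(\mathbf 1)=0$, we get $\chi\circ\delta=0$ for all $\chi$, that is, $\delta=0$. In particular $p(a)D(a)=0$. Applying $\psi\circ D$, we obtain $p'(\psi(a))\psi(D(a))^2=0$, and so $\psi(D(a))=0$. As $\psi$ and $a$ were arbitrary, $D=0$.
\end{proof}

\section{Main theorem}

We can now prove \cite[Theorem 4.1]{ABESV}.

\begin{theorem}\label{MT}
Suppose that the Banach algebra $A$ has the property $\beta$. Then every derivation $d$ of $A$ with $d(Q)\subseteq Q$ satisfies $d(A)\subseteq\rad(A)$.
\end{theorem}

\begin{proof}
Let $(\pi_i)_{i\in I}$ be as in Definition \ref{def1}. By (a), it suffices to show that each $\pi_i$ vanishes on $d(A)$.

{\bf Step 1}. Let $\pi=\pi_i$ with $\dim X_i\ge2$, and choose $q\in A$ with $q^2=0$ and $\pi(q)\ne0$. By Lemma \ref{key}, the bilinear map
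\[
F(x,y)=\pi\bigl(qx\,d(y)\,q\bigr)\qquad(x,y\in A)
\]
satisfies $F(x,x)=0$, and hence $F(x,y)=-F(y,x)$. Together with the product rule for $d(x\cdot qz)$, this gives
\[
F(xqz,x)=-F(x,xqz)=-F(x,x)\pi(zq)-F(x^2,qz)=F(qz,x^2)=0,
\]
where the last equality holds because $q^2=0$. In other words,
\[
\pi\bigl(qxq\cdot z\cdot d(x)q\bigr)=0\qquad(x,z\in A).
\]
By \eqref{prime}, $A$ is the union of the subspaces
\[
\{x\in A\,|\,\pi(qxq)=0\}\quad\text{and}\quad\{x\in A\,|\,\pi(d(x)q)=0\}.
\]
The first is proper, again by \eqref{prime}. A vector space is never the union of two proper subspaces, so the second is all of $A$. Therefore
\[
\pi(d(x)yq)=\pi(d(xy)q)-\pi(x)\pi(d(y)q)=0\qquad(x,y\in A),
\]
and \eqref{prime} yields $\pi(d(A))=\{0\}$.

{\bf Step 2}. The remaining $\pi_i$ are characters. Let $K$ be the intersection of their kernels, with $K=A$ if there are none, and take $x\in K$. These characters annihilate $x$, and the other $\pi_i$ annihilate $d(x)$ by Step 1. Hence $x\,d(x)\in\rad(A)\subseteq Q$, and so $d(x\,d(x))\in Q$. Characters vanish on $Q$, so every character $\chi$ in our family satisfies
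\[
0=\chi\bigl(d(x\,d(x))\bigr)=\chi(d(x))^2+\chi(x)\chi(d^2(x))=\chi(d(x))^2.
\]
Thus $d(K)\subseteq K$, and $d$ induces a derivation of $A/K$. This is a commutative Banach algebra whose characters separate points, so $d(A)\subseteq K$ by Theorem \ref{john}.
\end{proof}

\begin{remark}
Linearization and the argument with two subspaces are standard devices in the theory of derivations of prime rings. The last two lines of Step 1 are the argument of Posner \cite[Lemma 1]{P}.
\end{remark}

\begin{remark}
We used the hypothesis $d(q)\in Q$ only when $q^2=0$ or $q\in\rad(A)$. For semisimple algebras this recovers \cite[Remark 4.2]{ABESV}. Moreover, Step 1 applies to any Banach algebra: if $d$ maps the square zero elements into $Q$, then every irreducible representation annihilates either $d(A)$ or all square zero elements.
\end{remark}

Since $C^*$-algebras and group algebras are semisimple, Example \ref{ex} and Theorem \ref{MT} give \cite[Corollaries 4.3 and 4.4]{ABESV}.

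\begin{corollary}
If $A$ is a $C^*$-algebra, or $A=L^1(G)$ for a locally compact group $G$, then no nonzero derivation of $A$ leaves $Q$ invariant.
\end{corollary}

\end{document}
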